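\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ICat}{\mathsf{ICat}}

\title{Intercategories and commutative cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Grandis and Par\'e that
intercategories form a strict triple category. The three kinds of morphism
and the two weak compositions are arranged in a single chain of five
directions. Every axiom for a morphism, a cell or a triple cell then says
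that a cube of natural transformations commutes. The theorem follows from
the fact that commutative cubes can be pasted, which is proved by a
calculation of three lines.
\end{abstract}

\section*{Introduction}

An intercategory has a strict transversal composition and two weak ones,
horizontal and vertical, related by interchangers which need not be
invertible. Its morphisms come in three kinds: lax-lax, colax-lax and
colax-colax, where the first word refers to the horizontal composition and
the second to the vertical. Any two kinds bound a kind of cell, and six
cells may bound a commutative cube. The main theorem of Grandis and Par\'e
\cite{GP} states that these form a strict triple category $\ICat$.

Their proof assembles $\ICat$ from three double categories. Two are obtained
by presenting intercategories as pseudocategories in two different
$2$-categories. The presentations are compared, condition by condition, in
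order to identify a common class of arrows, and the third double category is
then built directly. The remaining calculation, that commutative cubes paste,
is described as long and is left out.

The same authors return to the construction in \cite{GQ}, for chiral multiple
categories of any dimension. There the triple cells are modelled on
commutative cubes of quintets in a $2$-category. The axioms for morphisms and
for cells remain a separate matter. The compatibility with interchangers has
three forms, so has the coherence of cells, and the stability of the latter
under composition is a theorem of its own.

The proof given here treats all of this at once. A comparison $sF\to Fs$ or
$Fs\to sF$, an interchanger $ts\to st$ and a cell $\Theta\Phi\to\Psi\Sigma$
all exchange two adjacent letters. If the letters are ranked by
\[
\text{lax-lax}<\text{horizontal}<\text{colax-lax}<\text{vertical}
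<\text{colax-colax},
\]
each of them turns a decreasing pair into an increasing one. A decreasing
triple can be sorted in two ways, and the axioms say that the two ways agree.
So there is one kind of axiom, and one lemma shows that it is stable under
composition. No internal pseudocategories are needed, and the three kinds of
morphism and of cell are never separated in the argument.

The ingredients have a history. Quintets are due to Ehresmann \cite{E}. The
equation of a commutative cube is the Yang--Baxter hexagon, familiar from
Gray's tensor product \cite{G} and from iterated distributive laws \cite{C}.
That such cubes paste is known \cite{AHR,BKP,GQ}; we include a proof. Grandis
and Par\'e already observe, in constructing their double category of
pseudocategories \cite[Section 6]{GP}, that its cell conditions are cubes
which can be pasted, and the inequalities which index the cases in
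\cite[Section 2]{GQ} amount to the ranking above. For duoidal categories the
three kinds of morphism appear in \cite{AM}, and a general account of the two
presentations of intercategories is given in \cite{ABK}. What we add is the
use of the ranking to make every axiom an instance of the same cube, so that
the pasting lemma proves the whole theorem.

Section \ref{quintets} contains that lemma. Section \ref{inter} sets up the
notation for intercategories, and Section \ref{mor} defines morphisms and
cells in terms of cubes. In Section \ref{coh} we write these cubes out and
check that the definitions are exactly those of \cite{GP}. The theorem is
proved in Section \ref{triple}. No result of \cite{GP} or \cite{GQ} is used.

\section{Preliminaries on quintets}\label{quintets}

We work with categories, functors and natural transformations, in a fixed
universe. Juxtaposition denotes composition of functors and whiskering, and a
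dot denotes composition of natural transformations, both from right to left.

The edges of our diagrams are assigned \emph{directions}, taken from a
totally ordered set. For directions $x<y$, a \emph{square} (or quintet) is a
diagram
\[
\vcenter{\xymatrix{
\cdot\ar[r]^{f}\ar[d]_{u}\ar@{}[dr]|{\alpha} & \cdot\ar[d]^{u'}\\
\cdot\ar[r]_{f'} & \cdot}}
\qquad\qquad \alpha\colon u'f\to f'u,
\]
with $f,f'$ in direction $x$ and $u,u'$ in direction $y$. Thus the order of
the directions determines the orientation of $\alpha$. It can be pasted with
adjacent squares $\beta\colon u''g\to g'u'$ and $\gamma\colon r'f'\to f''r$ by
\[
\alpha+_x\beta=g'\alpha\cdot\beta f,\qquad
\alpha+_y\gamma=\gamma u\cdot r'\alpha .
\]
Both operations are associative. Their units are the \emph{identity squares},
which carry an identity transformation and have identity functors in the
direction of pasting.

The following notation is convenient in a rectangular grid filled with
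squares. A path from the first vertex to the last is determined by the word
of its directions, written in the order of composition of functors. A square
replaces two adjacent letters $yx$ by $xy$. Write $a$, $b$, $c$ for this
exchange, suitably whiskered, in positions $(1,2)$, $(2,3)$, $(3,4)$ of the
word. Once the initial word is given, a string of exchanges, \emph{performed
from left to right}, denotes a definite natural transformation. Since $a$ and
$c$ act on disjoint parts of a word, naturality gives
\begin{equation}\label{far}
ac=ca .
\end{equation}
For instance, the two ways of pasting a $2\times2$ block are the strings
$bc\,ab$ and $ba\,cb$ on the word $yyxx$, and they are equal by \eqref{far}.
This is the interchange law, and squares form a strict double category
\cite{E}.

A \emph{cube} in directions $x<y<z$ is a cubical diagram of categories and
functors with a square in each of its six faces. It \emph{commutes} if
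$aba=bab$ on the word $zyx$, that is, if the following hexagon commutes:
\[
\xymatrix@R=8pt{
 & yzx\ar[r]^{b} & yxz\ar[dr]^{a} & \\
zyx\ar[ur]^{a}\ar[dr]_{b} & & & xyz\\
 & zxy\ar[r]_{a} & xzy\ar[ur]_{b} & }
\]
Two cubes which meet in a face are \emph{pasted} by discarding that face and
pasting the four pairs of faces adjacent to it. A cube is \emph{degenerate}
in a direction if the four faces parallel to it are identity squares for
that direction and the other two faces are equal.

\begin{lemma}\label{paste}
Degenerate cubes commute. The pasting of two commutative cubes, in any of
the three directions, commutes.
\end{lemma}

\begin{proof}
In a degenerate cube, both sides of the hexagon reduce to the repeated face.

Two adjacent cubes form a grid whose paths have four letters. Three
consecutive letters $zyx$ span one of the two cubes. Hence $aba=bab$ when
they occupy the first three positions, and $bcb=cbc$ when they occupy the
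last three. For pasting in direction $x$, $y$ or $z$ we start from the word
$zyxx$, $zyyx$ or $zzyx$ respectively, and these relations, together with
\eqref{far}, give
\[
\begin{array}{ll}
zyxx: & (a)(bc)(ab)=abacb=babcb=bacbc=(bc)(ab)(c),\\[3pt]
zyyx: & (ab)(c)(ba)=acbca=cabac=cbabc=(cb)(a)(bc),\\[3pt]
zzyx: & (ba)(cb)(a)=bcaba=bcbab=cbcab=(c)(ba)(cb).
\end{array}
\]
In each line the six bracketed strings are the six faces of the pasted cube,
and the two ends are the two sides of its hexagon.
\end{proof}

\section{Intercategories}\label{inter}

We recall the data of an intercategory $\A$ from \cite[Section 4]{GP}.

First there is a \emph{double graph} of categories
$\A_{00},\A_{10},\A_{01},\A_{11}$. Their objects are, respectively, the
objects, horizontal arrows, vertical arrows and basic cells of $\A$, and
their composition is the transversal one. There are left and right boundary
functors $\A_{1q}\to\A_{0q}$, which commute with top and bottom boundary
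functors $\A_{p1}\to\A_{p0}$. For arbitrary $p,q\ge0$, iterated pullback
gives the category $\A_{pq}$ of arrays of width $p$ and height $q$ whose
adjacent entries have matching boundaries. Arrays are composed transversally
entry by entry. We call $(p,q)$ the \emph{level}.

Next there are four \emph{basic operations}, two horizontal and two vertical:
\[
\id\colon\A_{0q}\to\A_{1q},\quad m\colon\A_{2q}\to\A_{1q},\qquad
\Id\colon\A_{p0}\to\A_{p1},\quad M\colon\A_{p2}\to\A_{p1},
\]
given for $p,q\in\{0,1\}$. The horizontal ones preserve the outer left and
right boundaries and commute with top and bottom. They therefore extend, row
by row, to all $q$. They may also be applied at one place in a row, which
gives $m_{12},m_{23}\colon\A_{3q}\to\A_{2q}$ and
$\id_1,\id_2\colon\A_{1q}\to\A_{2q}$. The same holds for the vertical
operations, with rows and columns exchanged. We assign to horizontal and
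vertical operations the directions $h$ and $v$, with $h<v$.

For each horizontal basic operation $s$ and vertical basic operation $t$
there is an \emph{interchanger}. It is a square in directions $h<v$:
\[
\vcenter{\xymatrix{
\A_{pq}\ar[r]^{s}\ar[d]_{t}\ar@{}[dr]|{\chi_{st}} & \A_{1q}\ar[d]^{t}\\
\A_{p1}\ar[r]_{s} & \A_{11}}}
\qquad\qquad \chi_{st}\colon ts\to st .
\]
For $(s,t)=(\id,\Id)$, $(\id,M)$, $(m,\Id)$, $(m,M)$ these are the
transformations called $\tau$, $\mu$, $\delta$, $\chi$ in \cite{GP}.

Finally there are the horizontal \emph{constraints}
\[
\kappa\colon m\,m_{23}\to m\,m_{12},\qquad
\lambda\colon m\,\id_1\to1,\qquad \rho\colon m\,\id_2\to1,
\]
for $q=0,1$, and their vertical counterparts $\kappa',\lambda',\rho'$. We
regard a constraint $\theta\colon w\to w'$ in direction $d\in\{h,v\}$ as a
square too. Its sides in direction $d$ are $w$ and $w'$, and its other two
sides are identity functors, in an auxiliary direction $d^-$ placed
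immediately below $d$.

In an intercategory the constraints are invertible, and constraints and
interchangers satisfy boundary and coherence conditions. We shall use none of
these properties. Everything below holds for any class of systems of the
above data, and in particular for the class of intercategories.

\section{Morphisms}\label{mor}

A \emph{map} $F\colon\A\to\B$ of double graphs consists of four functors
$\A_{pq}\to\B_{pq}$, for $p,q\in\{0,1\}$, commuting with the boundaries. A
\emph{transformation} of maps consists of four natural transformations
commuting with the boundaries. Both extend entry by entry to all levels, and
we omit the level from the notation.

Now introduce three more directions $1,2,3$, ordered by
\begin{equation}\label{order}
1<h<2<v<3 .
\end{equation}
Let $F$ be a map, placed in direction $k\in\{1,2,3\}$, and let $s$ be a basic
operation in direction $d$. A \emph{comparison} is a square $F_s$ with sides
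$F$ and $s$, at each of the two levels where $s$ is given. So
\[
F_s\colon sF\to Fs\quad\text{if }k<d,\qquad\qquad
F_s\colon Fs\to sF\quad\text{if }d<k .
\]
For horizontal $s$ we require that $F_s$ commute with top and bottom and have
identities as left and right boundaries; for vertical $s$ the roles are
exchanged.

Comparisons extend in the same way as the operations. They apply row by row,
or column by column, at the other levels. For $m_{12}$, $m_{23}$, $\id_1$,
$\id_2$ we use $F_m$ or $F_{\id}$ at the relevant place and the identity
elsewhere, and likewise vertically. To a composite in direction $d$ we assign
$F_{ss'}=F_{s'}+_dF_s$, and to an identity functor the identity square. This
defines $F_w$ for the source and the target $w$ of every constraint.

\begin{definition}\label{morphism}
A \emph{$k$-morphism} $F\colon\A\to\B$ is a map in direction $k$, with a
comparison for each basic operation, such that the following cubes commute.
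\begin{itemize}
\item[(M1)] For each constraint $\theta\colon w\to w'$, the cube whose faces
are $\theta$ in $\A$ and in $\B$, the squares $F_w$ and $F_{w'}$, and two
identity squares on $F$.
\item[(M2)] For each interchanger $\chi_{st}\colon ts\to st$, the cube whose
faces are $\chi_{st}$ in $\A$ and in $\B$, the square $F_s$ at two levels,
and the square $F_t$ at two levels.
\end{itemize}
\end{definition}

\begin{definition}\label{cell}
Let $k<l$. A \emph{$kl$-cell}
\[
\xymatrix{
\A\ar[r]^{\Phi}\ar[d]_{\Sigma}\ar@{}[dr]|{\pi} & \B\ar[d]^{\Theta}\\
\C\ar[r]_{\Psi} & \D}
\]
consists of $k$-morphisms $\Phi,\Psi$, $l$-morphisms $\Sigma,\Theta$ and a
transformation of maps $\pi\colon\Theta\Phi\to\Psi\Sigma$, such that the
following cubes commute.
\begin{itemize}
\item[(C)] For each basic operation $s$, the cube whose faces are $\pi$ at
the source and target levels of $s$, and $\Phi_s,\Psi_s,\Sigma_s,\Theta_s$.
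\end{itemize}
\end{definition}

\begin{definition}\label{triplecell}
A \emph{triple cell} is a cubical diagram of intercategories, morphisms and
cells, in directions $1<2<3$, such that
\begin{itemize}
\item[(T)] the resulting cube of categories commutes at each level.
\end{itemize}
\end{definition}

\section{Coherence in the usual notation}\label{coh}

We check that these are the notions of \cite[Section 6]{GP}, by writing out
the hexagons. The numbers quoted are those of the December 2014 version,
which has one list of conditions for morphisms and another for cells. They
are displayed there at the highest level, the lower ones being understood.

By \eqref{order}, a $1$-morphism has lax comparisons in both directions, a
$2$-morphism has colax horizontal and lax vertical ones, and a $3$-morphism
has colax ones in both. These are the data of lax-lax, colax-lax and
colax-colax morphisms. In (M1) two faces are identities, and the hexagon
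becomes
\[
F\theta\cdot F_w=F_{w'}\cdot\theta F\quad(k<d),\qquad\qquad
\theta F\cdot F_w=F_{w'}\cdot F\theta\quad(d<k).
\]
These are the associativity and unit laws of a lax, respectively colax,
functor in direction $d$. For $k=1$ they are conditions (5)--(10) on
morphisms. The hexagon (M2) reads
\begin{align*}
F_st\cdot sF_t\cdot\chi_{st}F&=F\chi_{st}\cdot F_ts\cdot tF_s
 &&(1<h<v),\\
F_st\cdot F\chi_{st}\cdot F_ts&=sF_t\cdot\chi_{st}F\cdot tF_s
 &&(h<2<v),\\
\chi_{st}F\cdot tF_s\cdot F_ts&=sF_t\cdot F_st\cdot F\chi_{st}
 &&(h<v<3).
\end{align*}
For $\chi_{st}=\tau,\mu,\delta,\chi$, the first line gives conditions
(11)--(14). The second line gives the same diagrams with the horizontal
comparisons reversed, and the third with all comparisons reversed. These are
the conditions for colax-lax and colax-colax morphisms.

For an operation $s$ in direction $d$, the hexagon (C) reads
\begin{align*}
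\pi s\cdot\Theta\Phi_s\cdot\Theta_s\Phi
 &=\Psi\Sigma_s\cdot\Psi_s\Sigma\cdot s\pi &&(k<l<d),\tag{C1}\\
\Psi_s\Sigma\cdot s\pi\cdot\Theta_s\Phi
 &=\Psi\Sigma_s\cdot\pi s\cdot\Theta\Phi_s &&(k<d<l),\tag{C2}\\
\Psi_s\Sigma\cdot\Psi\Sigma_s\cdot\pi s
 &=s\pi\cdot\Theta_s\Phi\cdot\Theta\Phi_s &&(d<k<l).\tag{C3}
\end{align*}
The following table matches these with the conditions on cells in \cite{GP}.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Sides of the cell & $s=\Id,M$ & $s=\id,m$\\ \hline
lax-lax, colax-lax & (C1): conditions (5), (6) & (C2): conditions (7), (8)\\
lax-lax, colax-colax & (C2): conditions (5$'$), (6$'$) & (C2): conditions (7), (8)\\
colax-lax, colax-colax & (C2): conditions (5$'$), (6$'$) & (C3)\\ \hline
\end{tabular}
\end{center}
The last entry is not displayed in \cite{GP}. There $\pi$ is required to be a
transformation between the horizontally colax functors $\Theta\Phi$ and
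$\Psi\Sigma$, and this is (C3).

Lastly, with the letters used in the main theorem of \cite{GP}, where
$K,K',L,L'$ are the colax-lax edges and
$\pi,\pi',\kappa,\bar\kappa,\lambda,\bar\lambda$ are the faces, (T) reads
\[
\bar\kappa\Sigma\cdot L'\pi\cdot\bar\lambda\Phi
=\Psi'\lambda\cdot\pi'K\cdot\Theta'\kappa
\colon\ \Theta'K'\Phi\to\Psi'L\Sigma .
\]
This is the definition of a commuting cube given there.

\section{The triple category}\label{triple}

A strict triple category is a category object in strict double categories.
Explicitly, it has objects, arrows in three directions, cells for each pair
of directions, and triple cells. Composition in each direction is associative
and unital, and it commutes, as do its sources, targets and identities, with
the structure in the other directions.

\begin{theorem}[Grandis and Par\'e]\label{main}
Intercategories are the objects of a strict triple category $\ICat$. Its
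horizontal, transversal and vertical arrows are the lax-lax, colax-lax and
colax-colax morphisms, its cells are those of Definition \ref{cell}, and its
triple cells are the commutative cubes of Definition \ref{triplecell}.
\end{theorem}

\begin{proof}
\emph{The operations.} As in \cite{GP}, all compositions are given by
pasting. The composite of $k$-morphisms $F\colon\A\to\B$ and
$G\colon\B\to\C$ is the map $GF$ with comparisons
\begin{equation}\label{comp}
(GF)_s=F_s+_kG_s .
\end{equation}
Cells are composed by composing their sides and pasting their transformations
at each level. Triple cells are composed by composing their faces. Identities
are given by identity maps, identity squares and degenerate cubes.

Maps commute strictly with the boundary functors, and arrays are composed
entry by entry. So pasting commutes with taking boundaries and with passing
to arrays. It follows that composites satisfy the boundary requirements of
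Section \ref{mor}, and that \eqref{comp} holds at all levels and for
operations applied at one place, such as $m_{12}$. By the interchange law for
squares it also holds when $s$ is replaced by the source or target $w$ of a
constraint.

\emph{The axioms are preserved.} Take two morphisms, two cells or two triple
cells which are composable in direction $k$. Consider any cube that (M1),
(M2), (C) or (T) attaches to their composite, and the corresponding cubes of
the two factors. The latter commute, and they meet in a face, namely
\begin{itemize}
\item for morphisms, a constraint or interchanger of the middle intercategory;
\item for cells, a comparison of the middle morphism;
\item for triple cells, the middle cell.
\end{itemize}
The cube of the composite has the two faces opposite to this one. Each of its
other four faces is the pasting, in direction $k$, of the corresponding faces
for the factors, by \eqref{comp} and the definition of composition of cells.
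It is therefore the pasting of two commutative cubes, and commutes by Lemma
\ref{paste}. The cubes attached to an identity are degenerate, so they
commute as well.

\emph{The laws.} A morphism is determined by its map and its comparisons, and
a cell by its sides and its transformation. The laws of a triple category
hold for morphisms, and then for cells, because they hold in the double
category of squares. A triple cell is determined by its six faces, and the
faces of composites and identities are, by definition, those which the laws
prescribe. Every remaining law for triple cells thus follows from the laws
for their faces.
\end{proof}

\begin{remarks}
(a) The five directions in \eqref{order} contain ten triples. Three give the
forms of (M2), six give the entries of the table in Section \ref{coh}, and
the last gives (T).

(b) The three kinds of morphism correspond to the three places where a new
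direction can be inserted into the chain $h<v$. A horizontally lax and
vertically colax morphism would need a direction $k$ with $v<k<h$. This
accounts for the observation in \cite{GP} that the coherence diagrams of such
a morphism cannot be formed.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{AHR} P.\ N.\ Achar, A.\ Henderson and S.\ Riche, Geometric Satake,
Springer correspondence, and small representations II, Represent.\ Theory 19
(2015), 94--166; arXiv:1205.5089.

\bibitem{AM} M.\ Aguiar and S.\ Mahajan, Monoidal functors, species and Hopf
algebras, CRM Monograph Series 29, Amer.\ Math.\ Soc., 2010.

\bibitem{ABK} N.\ Arkor, J.\ Bourke and J.\ Ko, Enhanced 2-categorical
structures, two-dimensional limit sketches and the symmetry of
internalisation, arXiv:2412.07475.

\bibitem{BKP} R.\ Brown, K.\ H.\ Kamps and T.\ Porter, A homotopy double
groupoid of a Hausdorff space II: a van Kampen theorem, Theory Appl.\ Categ.\
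14 (2005), 200--220; arXiv:math/0410398.

\bibitem{C} E.\ Cheng, Iterated distributive laws, Math.\ Proc.\ Cambridge
Philos.\ Soc.\ 150 (2011), 459--487; arXiv:0710.1120.

\bibitem{E} C.\ Ehresmann, Cat\'egorie double des quintettes; applications
covariantes, C.\ R.\ Acad.\ Sci.\ Paris 256 (1963), 1891--1894.

\bibitem{GP} M.\ Grandis and R.\ Par\'e, Intercategories, Theory Appl.\
Categ.\ 30 (2015), no.\ 38, 1215--1255; arXiv:1412.0144 (December 2014).

\bibitem{GQ} M.\ Grandis and R.\ Par\'e, Multiple categories of generalised
quintets, Pubbl.\ Mat.\ Univ.\ Genova, Preprint 607 (2017); arXiv:2511.15264.

\bibitem{G} J.\ W.\ Gray, Formal category theory: adjointness for
2-categories, Lecture Notes in Mathematics 391, Springer, 1974.

\end{thebibliography}

\end{document}
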